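\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\m{\mathcal M_T}\def\A{\mathcal A}\def\B{\mathcal B}
\def\Cc{\mathcal C}\def\Uu{\mathcal U}
\def\eps{\varepsilon}\def\hT{\widehat{\mathbb T}}

\begin{document}

\title{Maximizing measures beyond flowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a smooth orientation-preserving expanding map of the circle. A flower is a finite union of closed intervals containing, with finitely many exceptions, exactly one pre-image of each point. It has been conjectured, for the doubling map, that the maximizing measures of trigonometric polynomials are always carried by flowers.

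For every $T$, it is shown that some trigonometric polynomial has a unique maximizing measure which is carried by no flower. Every metrizable Choquet simplex is shown to be the set of maximizing measures of a real analytic function, all of these measures being supported on one minimal Cantor set. There is also a real analytic function, not cohomologous to a constant, with infinitely many maximizing periodic orbits.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this article is the structure of the maximizing measures of real analytic functions (see \cite{bochi,survey} for surveys of ergodic optimization). Throughout, $T$ is a $C^\infty$ map of the circle $\T=\R/\Z$ with $T'>1$, for example the doubling map $x\mapsto 2x \pmod 1$, and $\m$ is its set of invariant Borel probability measures. A measure is \emph{maximizing} for a continuous function $f:\T\to\R$ if it maximizes $\int f\,d\mu$ over $\mu\in\m$.

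Smoothness of $f$ places no restriction on the supports of these measures, since any closed invariant set is the set of maxima of a $C^\infty$ function. Analytic functions are much more rigid. For the doubling map, Bousch \cite{bousch} proved that a trigonometric polynomial of degree one has a unique maximizing measure, and that it is carried\footnote{A set \emph{carries} a measure if it contains the support of that measure.} by a semi-circle. The natural generalization of a semi-circle is a \emph{flower}: a finite union of closed intervals, called \emph{petals}, in which all but finitely many points of $\T$ have exactly one pre-image. Flowers were introduced by Br\'emont \cite{bremont1,bremont2}, and Harriss \& Jenkinson \cite{hj} developed them as candidates for carrying maximizing measures. The dynamics on a flower is essentially that of an interval exchange. In particular it has at most linear complexity, and only finitely many ergodic measures (see \cite{bremont1,brown}).

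Later work has suggested that this is the general picture. For analytic $T$ and $f$, Gao \& Shen \cite{gs} proved that all maximizing measures have zero entropy, unless $f$ is cohomologous to a constant. Gao, Shen \& Zhang \cite{gsz} proved that the maximizing measure of a typical analytic function is periodic, as Contreras \cite{contreras} had done for generic Lipschitz functions. Their proof passes through a ``Sturmian-like'' property, which for supports of invariant measures is equivalent to lying in a flower \cite{brown}. On the basis of numerical experiments, Brown \cite[Conj.~5.2]{brown} has conjectured that, for the doubling map, every maximizing measure of a trigonometric polynomial of degree $n$ is carried by a flower with at most $n$ petals.

We will show that the picture fails, for every $T$. There is a \emph{trigonometric polynomial whose unique maximizing measure is not carried by any flower} (Theorem \ref{trig}). Moreover, in one fixed degree there are open sets of trigonometric polynomials whose maximizing measure is periodic but needs arbitrarily many petals (Corollary \ref{petals}). So Brown's conjecture is false in all sufficiently large degrees, and cannot be repaired by changing the bound on the number of petals.

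For general analytic functions, even the finiteness of the set of ergodic maximizing measures fails, and it fails as strongly as possible. The maximizing measures of any continuous function form a non-empty metrizable Choquet simplex. Theorem \ref{choquet} asserts that \emph{every such simplex is the set of maximizing measures of an entire function}, with all these measures supported on the same minimal Cantor set. There is also an entire function whose ergodic maximizing measures are \emph{an infinite sequence of periodic orbits} (Theorem \ref{periodic}).

The proofs are based on \emph{trellises}, introduced in Section \ref{trellises}. A trellis consists of finitely many periodic orbits and finitely many connecting orbits, its edges. Once $f$ has been flattened near the periodic orbits, what remains of it is one function of a real variable for each edge. We study the case where all these functions have multiple zeros. A small perturbation would normally only destroy multiple zeros. The key step, in Section \ref{splitting}, is to show that their number can be \emph{increased}: a zero of order four can be used, without being consumed, to bring the double zeros into resonance, and then one edge splits into two. In Section \ref{nodes} the surplus edges are turned into periodic orbits, and in Section \ref{limits} we pass to the limit.

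This scheme is an analogue, for maximizing measures, of Newhouse's infinitely many sinks \cite{newhouse}. The idea of using continuous moduli to obtain many tangencies from few is due to Gonchenko, Shilnikov \& Turaev \cite{gst}, in the setting of surface diffeomorphisms. Their moduli come from the multipliers of periodic orbits, and they perturb the map. Here the map is fixed, and may be linear, so a different source of resonances is needed.

\section{Flowers and trellises}\label{trellises}

\begin{defn}
Following \cite{hj}, a \emph{pre-image selector} is a map $\tau:\T\to\T$ with $T\circ\tau=\mathrm{id}$ which is continuous apart from finitely many jumps, and is continuous from one side at each jump. If there are $p$ jumps then $\overline{\tau(\T)}$ is a \emph{flower} with $p$ petals.

A set $Y\subset\T$ \emph{alternates $n$ times} if there are an open arc, two distinct inverse branches $\sigma_0,\sigma_1$ of $T$ on it, and points $v_0<\dots<v_n$ in it, such that $\sigma_{i \bmod 2}(v_i)\in Y$ for all $i$.
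\end{defn}

\begin{lemma}\label{alternate}
Suppose that $Y$ alternates $n$ times. Then any flower containing $Y$ has at least $n/2$ petals, and any set which comes close enough to every point of $Y$ also alternates $n$ times.
\end{lemma}
\begin{proof}
If the selector of the flower were continuous at each point of $[v_i,v_{i+1}]$, then $v_i$ and $v_{i+1}$ would each have just one pre-image in the flower, given by the same branch. So each of these $n$ intervals contains a jump, and a jump lies in at most two of them. The second assertion holds because the inequalities between the $v_i$ are strict.
\end{proof}

It will be convenient to \emph{minimize} rather than maximize. We change the sign of the function only at the very end.

\begin{notation}
Let $\hT$ be the space of two-sided orbits of $T$, with a metric inducing the product topology. Periodic orbits and invariant measures are identified with their lifts to $\hT$. A periodic orbit $O$ has period $|O|$, invariant probability measure $\mu_O$, and \emph{cost} $S(f,O)=\sum_{x\in O}f(x)$. Let $\beta(f)=\min_{\mu\in\m}\int f\,d\mu$. The \emph{Aubry set} $\A(f)\subset\hT$ consists of all limits of sequences $z^n\in O_n$, where the $O_n$ are periodic orbits with $S(f-\beta(f),O_n)\to0$. It is compact and invariant.
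\end{notation}

We use two standard facts. First, every Lipschitz $f$ has a \emph{normal form}
$$\bar f=f-\beta(f)+\varphi-\varphi\circ T\ge0\,,$$
where $\mathrm{Lip}(\varphi)\le C_T\,\mathrm{Lip}(f)$ (see \cite{walters,clt} and \cite[\S2.1]{gsz}). The second is the closing lemma. Given a cycle of $M$ orbit segments in $\hT$, each ending within $\delta$ of the start of the next, some periodic orbit follows them with error $o(1)$, and the corresponding sums of a Lipschitz function differ by $o(1)$. Here $\delta\to0$ with $M$ fixed, and the lengths of the segments are arbitrary.

Clearly $\bar f$ vanishes along orbits in $\A(f)$. By the closing lemma, any recurrent orbit along which $\bar f$ vanishes lies in $\A(f)$. So the minimizing measures are precisely the invariant measures carried by $\A(f)$, and in particular $\A(f)\neq\emptyset$.

\begin{defn}
A \emph{trellis} $\Gamma$ consists of a non-empty finite set of periodic orbits, its \emph{nodes}, and a finite set of non-periodic two-sided orbits, its \emph{edges}. Each edge $a$ converges from the right to a node $s(a)$ in backward time, and lands in a node $t(a)$ in forward time. It is a \emph{loop} if $s(a)=t(a)$. Each edge is assigned an \emph{order} $k_a\in\{2,4\}$, and each node a real number, its \emph{height}. We also regard $\Gamma$ as a compact invariant subset of $\hT$.
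\end{defn}

The next lemma is a form of the upper semi-continuity of the Aubry set (cf.~\cite{bernard,clt,gsz}).

\begin{lemma}\label{local}
Let $f$ be smooth, with $\A(f)$ contained in a trellis $\Gamma$, and let $\Uu$ be a closed neighbourhood of $\Gamma$. There exists $\eps>0$ such that, if $\|h-f\|_{C^1}<\eps$, every periodic orbit $O$ with $S(h-\beta(h),O)<\eps$ lies in $\Uu$. In particular $\A(h)\subset\Uu$.
\end{lemma}
\begin{proof}
Otherwise there are $h_n\to f$, periodic orbits $O_n$ with $S(\bar h_n,O_n)\to0$, and points $z^n\in O_n$ converging to some $z\notin\Gamma$. We may assume that $\bar h_n$ converges uniformly to a normal form $\bar f$ of $f$. Then $\max_{O_n}\bar f\to0$.

Let $M$ be the total number of points in the nodes, and fix $\delta>0$. There exists $L$ such that, for large $n$, each segment of length $L$ of $O_n$ comes within $\delta$ of one of these points. If not, a limit of empirical measures would be $f$-minimizing and give no mass to the nodes, contradicting $\A(f)\subset\Gamma$.

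Cutting $O_n$ at these visits gives a closed walk on $M$ vertices, whose steps are segments of length at most $L$. The step containing $z^n$ belongs to a closed walk made of at most $M$ of these steps. The sum of $\bar f$ along it is at most $ML\max_{O_n}\bar f$. Apply the closing lemma, let $n\to\infty$, and then let $\delta\to0$. This gives $z\in\A(f)$, a contradiction.
\end{proof}

\begin{notation}\label{charts}
In each node $P$ choose a base point. Near it choose a smooth orientation-preserving coordinate in which the local inverse of $T^{|P|}$ is $x\mapsto\lambda_Px$, where $0<\lambda_P<1$ (see \cite{sternberg}). We write $\lambda$ when the node is clear.

On each edge $a$ choose an arrival time, at which it is at the base point of $t(a)$. Choose also a departure time, $n_a$ steps earlier, at which it is in the chart of $s(a)$ and its whole past follows $s(a)$. In our coordinates, the inverse branch of $T^{n_a}$ along $a$ is an increasing function $\psi_a$ defined near $0$. Put
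$$\xi_a=\psi_a(0)>0\,,\qquad \rho_a=\psi_a'(0)>0\,.$$
Choosing an earlier departure time multiplies $\psi_a$ by a power of $\lambda$.

The numbers $\lambda^d\xi_a$, $d\in\Z$, are the \emph{exits} of $a$. Different edges leaving the same node have no exit in common, so these edges are cyclically ordered by their exits. We say that $e$ \emph{follows} $a$ if the first exit to the right of $\xi_a$ is an exit of $e$.

A smooth function $f$ is \emph{balanced} if every node has cost zero. It can then be flattened near each node $P$: if $\sigma$ is the local inverse of $T$ preserving $P$, the equation $f\circ\sigma=u-u\circ\sigma$ has the smooth solution
$$u(x)=u(p)+\sum_{n\ge1}\bigl(f(\sigma^nx)-f(\sigma^np)\bigr)\qquad(x\text{ near }p\in P)\,,$$
whose value at the base point is taken to be the height of $P$. Define the \emph{cost of the edge} $a$, for $x$ near $0$, by
$$V_a(x)=u(\psi_ax)+\sum_{j=0}^{n_a-1}f(T^j\psi_ax)-u(x)\,.$$
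It does not depend on the departure time. The map $f\mapsto V_a$ is affine, and continuous in the $C^J$ topology for each $J\ge1$. The $(k_a-1)$-jet of $V_a$ at $0$ is the \emph{essential jet} of $a$.
\end{notation}

\begin{remark}
The series for $u$ is a local version of the one used in \cite{bousch,hj} to flatten functions on flowers. Up to a constant, $V_a$ is the difference of two such series along different pasts. Differences of this kind also underlie \cite{gs,gsz}.
\end{remark}

If $t(a)=s(e)$ and $d$ is large, let $a[d]e$ denote the orbit which follows $a$, stays for $d$ turns near $t(a)$, and then follows $e$. It can serve as an edge from $s(a)$ to $t(e)$, with
\begin{equation}\label{concat}
\psi_{a[d]e}=\psi_a\circ(\lambda^d\psi_e)\,,\qquad
V_{a[d]e}=V_a\circ(\lambda^d\psi_e)+V_e\,.
\end{equation}
Longer words are interpreted in the same way. Given a small $r>0$, an \emph{itinerary} is a cyclic word $a_1[d_1]\cdots a_n[d_n]$, with $t(a_i)=s(a_{i+1})$, together with points $x_i\in[0,r]$ satisfying $x_i=\lambda^{d_i}\psi_{a_{i+1}}(x_{i+1})$. Thus $x_i$ lies in the \emph{window} $I(d_i,a_{i+1})$, where
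$$I(d,a)=\lambda^d\psi_a([0,r])\,.$$
An itinerary describes a periodic orbit, possibly traversed several times. The terms involving $u$ cancel along it, so its cost is
\begin{equation}\label{cost}
\sum_i V_{a_i}(x_i)\,.
\end{equation}

Conversely, every periodic orbit close enough to $\Gamma$ is a node or has an itinerary. Indeed the arrival point of each edge is an isolated point of $\Gamma\subset\hT$. Around each visit to a small neighbourhood of such a point, the orbit follows that edge for a long time in both directions, and at all other times it stays near a node. If there are no such visits then it is a node, since $T$ is expanding.

\begin{defn}
A balanced function $f$ is \emph{tight} on $\Gamma$ if $\beta(f)=0$, $\A(f)\subset\Gamma$, and for each edge $a$,
$$V_a(x)=\kappa_ax^{k_a}+O(x^{k_a+1})\quad\text{with }\kappa_a>0\,.$$
Its minimizing measures are then the convex combinations of the measures on the nodes.
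\end{defn}

The letter $\gamma$ will denote positive constants, not always the same, which do not depend on $r$ or on the large integer $D$ used below. When perturbing a tight function $f$, we first fix $r$ so small that:
\begin{itemize}
\item[(R1)] each window $I(d,a)$ is at distance at least $\gamma\lambda^d$ from all other windows at the same node;
\item[(R2)] for all balanced functions $C^4$-close to $f$, the $k_a$-th derivatives of $V_a$ on $[0,r]$, and of $V_a\circ\psi_a^{-1}$ on $\psi_a([0,r])$, are at least $\gamma$.
\end{itemize}
Call a sequence of itineraries \emph{cheap} if their costs tend to zero.

\begin{lemma}\label{criterion}
Let $f$ be tight on $\Gamma$, and let $h$ be balanced and sufficiently $C^1$-close to $f$. If all itineraries have non-negative cost for $h$, then $\beta(h)=0$, and each point of $\A(h)$ lies in a node or is a limit of points on a cheap sequence of itineraries.

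The same holds if $\Gamma$ has several nodes and one of them, which meets no edge, has positive cost for $h$. That node is then disjoint from $\A(h)$.
\end{lemma}
\begin{proof}
Let $O_n$ be periodic orbits with $S(h,O_n)-|O_n|\beta(h)\to0$. By Lemma \ref{local}, each $O_n$ with $n$ large is a node or has an itinerary, so $S(h,O_n)\ge0$. Hence $\beta(h)\ge0$, and equality holds because some node has cost zero. The assertions about $\A(h)$ follow from its definition.
\end{proof}

We will use this to prove tightness on a new trellis $\Gamma'$. To obtain $\A(h)\subset\Gamma'$ it is enough to show that cheap itineraries, other than nodes of $\Gamma'$, consist of edges of $\Gamma'$ separated by longer and longer stays at its nodes.

\begin{cor}\label{open}
The functions which are tight on $\Gamma$ form a convex set. If $f$ is tight on $\Gamma$, then so is every balanced function with vanishing essential jets which is sufficiently $C^4$-close to $f$.
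\end{cor}
\begin{proof}
A tight function gives non-negative cost to every periodic orbit, and convexity follows. For the second assertion, (R2) gives $V_a(x)\ge\gamma x^{k_a}$ on $[0,r]$. So \eqref{cost} is non-negative, and is small only if all the stays are long.
\end{proof}

\begin{defn}
Let $E=E_N$ be the space of real trigonometric polynomials of degree at most $N$, and $E^0$ its subspace of balanced functions. Given an integer $J_a$ for each edge, we say that $E$ \emph{controls} the $J_a$-jets if the costs of the nodes are linearly independent on $E$, and the map sending a function in $E^0$ to the list of the $J_a$-jets of the $V_a$ at $0$ is onto.
\end{defn}

\begin{lemma}\label{control}
For any trellis and any integers $J_a$, the space $E_N$ controls the $J_a$-jets when $N$ is large.
\end{lemma}
\begin{proof}
The projection of $\Gamma$ to $\T$ accumulates only at nodes. Two edges sharing points arbitrarily far in the past are equal. So each edge $a$ has a non-periodic point $z_a$ which is isolated in the projection and lies on no other edge. Smooth functions supported near $z_a$ change the jet of $V_a$ arbitrarily, and affect neither the other jets nor the costs of the nodes. Those costs are independent because the nodes are disjoint. Finally, finitely many independent continuous functionals on $C^\infty(\T)$ remain independent on the dense subspace $\bigcup_N E_N$, and hence on some $E_N$.
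\end{proof}

\section{Splitting an edge}\label{splitting}

\begin{defn}
A trellis is \emph{fertile} if it has a node $Q$ with three distinguished loops $b,b_1,b_2$ such that
\begin{itemize}
\item[(i)] $b$ has order $4$, and all other edges have order $2$;
\item[(ii)] $b_2$ follows $b_1$;
\item[(iii)] for each node $R$, including $Q$, there are edges from $R$ to $Q$ and from $Q$ to $R$ other than $b,b_1,b_2$.
\end{itemize}
A \emph{bouquet} is a fertile trellis with one node and four loops $b,b_1,b_2,c$. The space $E$ is \emph{ample} for a fertile trellis if it controls, jointly, the $6$-jet of $V_b$, the $3$-jets of $V_{b_1}$ and $V_{b_2}$, and the $2$-jets of the other $V_a$.

The subscripts $b_1,b_2$ are abbreviated to $1,2$, and departure times are chosen so that $\xi_2$ is the first exit to the right of $\xi_1$.
\end{defn}

With this terminology we can state the result behind all the theorems described in Section \ref{intro}. Here and below, closeness of trigonometric polynomials may be measured in any prescribed norm on $\bigcup_NE_N$. The following is proved as Corollary \ref{spare}:

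\smallskip
{\bf\noindent Theorem.}
If a trigonometric polynomial is tight on a fertile trellis, then an arbitrarily close one is tight on a fertile trellis with one more edge, joining any two prescribed nodes.
\smallskip

By Lemma \ref{control} we can always make $E$ ample by raising the degree. We keep track of ampleness because in Theorem \ref{trig} the degree must stay bounded.

\begin{lemma}\label{seed}
Some trigonometric polynomial is tight on a bouquet.
\end{lemma}
\begin{proof}
Let $Q$ be a fixed point. Its iterated pre-images are dense, so there are four loops at $Q$, which we label to form a bouquet $\Gamma$. Let $Z\subset\T$ be its projection, and choose points $z_a$ as in Lemma \ref{control}. Take a smooth $f\ge0$ with zero set $Z$, vanishing to order exactly $k_a$ at $z_a$ and to infinite order at all other points of $Z$. Then $\beta(f)=0$, and $V_a$ has a zero of order $k_a$ with positive leading coefficient. Orbits in $\A(f)$ stay in $Z$. An orbit in $Z$ other than $Q$ has infinitely many past points on one of the loops, so equals that loop. Thus $f$ is tight. Approximate it in $C^4$ by a trigonometric polynomial, restore the finitely many linear conditions by Lemma \ref{control}, and apply Corollary \ref{open}.
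\end{proof}

Each of our perturbations depends on a large integer $D$, and is found by the following piece of linear algebra.
\begin{itemize}
\item[(L)] If affine maps $L_D:E^0\to\R^n$ converge to a surjective map $L$, and $L(f)=0$, then for large $D$ the map $L_D$ is surjective and has a zero $f_D$, with $f_D\to f$.
\end{itemize}
If some components of $L_D$ form a jet of $V_e$ at a point $x_0$, we may replace $V_e$ in the other components by its Taylor remainder at $x_0$. This affects neither the zeros nor the surjectivity of $L_D$. All $O(\cdot)$ estimates are uniform on bounded subsets of $E^0$.

\begin{lemma}\label{slide}
Let $f\in E$ be tight on $\Gamma$, and let $E$ control the essential jets. Let $g$ be an edge of order $2$, and $e\ne g$ an edge with $s(e)=t(g)$. Form $\Gamma_D$ by replacing $g$ with the edge $g[D]e$, of order $2$. For large $D$ there are $f_D\in E$, tight on $\Gamma_D$, with $f_D\to f$, and $E$ controls the essential jets of $\Gamma_D$.
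\end{lemma}
\begin{proof}
By \eqref{concat}, the essential jets of $\Gamma_D$ are equivalent to those of the edges other than $g$, together with the $1$-jet of $V_g$ at $\lambda^D\xi_e$. So (L) applies. For $f_D$, all the $V_a$ are non-negative on $[0,r]$, by (R2). The only zero of $V_g$ is $\lambda^D\xi_e$, and the only zero of each other $V_a$ is $0$. In a cheap itinerary, therefore, each $g$ is followed by $[D]e$ and every other stay is long. Now apply Lemma \ref{criterion}.
\end{proof}

We call this \emph{sliding $g$ along $e$}. As $D\to\infty$, the new edge accumulates on every point of $g$ and of $e$, and $\xi_{g[D]e}\to\xi_g$. In particular the cyclic order of the edges is unchanged.

In the next two constructions one edge $a$ acquires slightly negative cost, and must be grouped with the edge $e$ that comes after it. For the rest of this section let $\lambda=\lambda_Q$ and $\eps=\lambda^D$. The joint cost of $a$ and $e$ in an occurrence of $a[D]e$ at $Q$ is
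$$W_{a,e}(t)=V_a(t)+V_e\bigl(\psi_e^{-1}(t/\eps)\bigr)\,,\qquad t\in I(D,e)\,.$$
By (R2), this is strictly convex if $k_a=2$ and either $k_e=2$ or the essential jet of $e$ vanishes. If $V_e$ is replaced by the remainder of its Taylor expansion of order $J$ at $x_0$, then for $j\le J$ the $j$-th derivative of the second term at $t=\eps\psi_e(x)$ is
\begin{equation}\label{remainder}
O\bigl(\eps^{-j}|x-x_0|^{J+1-j}\bigr)\,.
\end{equation}

For an edge of order $2$ define $\theta_a=\kappa_a/\rho_a^2$. The loop $b$ allows us to change this number by a definite amount, using an arbitrarily small perturbation.

\begin{lemma}\label{tune}
Let $f\in E$ be tight on a fertile trellis $\Gamma$ for which $E$ is ample. Fix $g\in\{b_1,b_2\}$ and $l\in\Z$, and form $\Gamma_D$ by replacing $g$ with
$$g'=g[D]b[D+l]b\,.$$
For large $D$, the trellis $\Gamma_D$ is fertile, $E$ is ample for it, and there are $f_D\in E$, tight on $\Gamma_D$, with $f_D\to f$. Moreover $\xi_{g'}\to\xi_g$ and
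\begin{equation}\label{increment}
\frac{\rho_{g'}}{\lambda^{2D+l}}\to\rho_g\rho_b^2\,,\qquad
\theta_{g'}(f_D)\to\theta_g(f)+\frac{6\kappa_b(f)\,\xi_b^2}{\rho_g^2\rho_b^2}\,\lambda^{2l}\,.
\end{equation}
\end{lemma}
\begin{proof}
The limits of $\xi_{g'}$ and $\rho_{g'}$, and hence fertility, follow from \eqref{concat}. Put $W=W_{g,b}$, $y=\eps\lambda^l\xi_b$ and $t_0=\eps\psi_b(y)$. Given the corresponding jet of $V_b$ at $0$, a jet of $V_{g'}$ at $0$ is equivalent to the jet of $W$ at $t_0$.

Apply \eqref{remainder} with $x_0=0$ and $x=y$. With $J=6$ the error is $O(\eps^{7-2j})$, so the $3$-jet of $W$ at $t_0$ converges to that of $V_g$ at $0$. This proves ampleness. With $J=3$ the error is $O(\eps^{4-2j})$, so (L) gives $f_D\to f$ for which the essential jets of $\Gamma_D$ vanish, and
$$V_g(t_0)=O(\eps^4)\,,\qquad V_g'(t_0)=O(\eps^2)\,.$$
By (R1) and (R2), $V_g\ge\gamma\eps^2$ at all points of $[0,r]$ in windows other than $I(D,b)$. On $I(D,b)$ the strictly convex function $W$ is non-negative, and vanishes only at $t_0$.

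In \eqref{cost}, group together the two terms of each occurrence of $g[D]b$. These groups are disjoint, and all groups and remaining terms are non-negative. In a cheap itinerary each $g$ begins a copy of $g'$, and all stays not inside such a copy are long. So $f_D$ is tight on $\Gamma_D$. Finally
$$\theta_{g'}=\frac{W''(t_0)}{2\psi_g'(t_0)^2}\,,\qquad
W''(t_0)=2\kappa_g+\frac{12\kappa_by^2}{(\eps\rho_b)^2}+o(1)\,,$$
which gives \eqref{increment}.
\end{proof}

\begin{defn}
Let $f$ be tight on a fertile trellis, and let $c\notin\{b,b_1,b_2\}$ be an edge ending at $Q$. We call $c$ \emph{resonant} if there are integers $l_1,l_2$ with
\begin{equation}\label{resonance}
2\lambda^{l_i}\xi_b\,\rho_i\theta_i=\kappa_c(\xi_2-\xi_1)\qquad(i=1,2)\,.
\end{equation}
\end{defn}

For a fixed trellis, \eqref{resonance} confines each ratio $\theta_i/\kappa_c$ to a discrete set. Nevertheless it can always be achieved, if we allow $b_1$ and $b_2$ to be lengthened.

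\begin{prop}\label{resonate}
Let $f\in E$ be tight on a fertile trellis for which $E$ is ample, and let $c\notin\{b,b_1,b_2\}$ be an edge ending at $Q$. Arbitrarily close to $f$ there is a function in $E$ which is tight on a fertile trellis, differing from the given one only in $b_1$ and $b_2$, for which $E$ is ample and $c$ is resonant.
\end{prop}
\begin{proof}
Fix a small $\delta>0$. By ampleness and Corollary \ref{open}, for each $\varsigma\in\{-1,1\}^2$ there is a tight function $f^\varsigma\in E$, within $O(\delta)$ of $f$, with the same $\kappa_b$ and $\kappa_c$ as $f$ and with
$$\theta_i(f^\varsigma)=\theta_i(f)+\varsigma_i\delta\qquad(i=1,2)\,.$$
Choose $n$ with $(1-\lambda^2)^n\theta_i(f)/\lambda<\delta/2$ for both $i$. Then choose targets $\theta_i^*\in(\theta_i(f),\theta_i(f)/\lambda]$ such that
\begin{equation}\label{target}
2\xi_b\,\rho_i\rho_b^{2n}\,\theta_i^*\in\kappa_c(f)(\xi_2-\xi_1)\,\lambda^{\Z}\,.
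\end{equation}

Apply Lemma \ref{tune} $n$ times to $b_1$ and $n$ times to $b_2$. At each step use the same $l$ and $D$ for all four functions, so that they remain tight on a common trellis. As $l$ varies, the increments in \eqref{increment}, computed with $\kappa_b(f)$, form a two-sided geometric progression of ratio $\lambda^2$. So if the previous increments fall short of $\theta_i^*-\theta_i(f)$ by $\Delta>0$, we can choose the next in $[\lambda^2\Delta,\Delta)$. After $n$ steps the shortfall is less than $\delta/2$.

Taking each $D$ large makes all the perturbations, and all the errors in \eqref{increment}, as small as we wish. For the final functions, $\theta_i-\theta_i^*$ then has sign $\varsigma_i$ and modulus at least $\delta/3$. The final $\rho_i$ is a power of $\lambda$ times a number arbitrarily close to the original $\rho_i\rho_b^{2n}$, and $\kappa_c,\xi_1,\xi_2$ have changed arbitrarily little. By \eqref{target} there are integers $l_i$ such that, for the function coming from $f^\varsigma$, the difference of the two sides of \eqref{resonance} has sign $\varsigma_i$.

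This pair of differences depends affinely on the function. Four points, one in each open quadrant of $\R^2$, have the origin in their convex hull. So a convex combination of the four functions satisfies \eqref{resonance}, and it is tight by Corollary \ref{open}.
\end{proof}

\begin{theorem}\label{split}
Let $f\in E$ be tight on a fertile trellis $\Gamma$ for which $E$ is ample, and let $c$ be resonant. Form $\Gamma_D$ by replacing the two edges $c,b_2$ with the three edges
$$c_1=c[D]b_1[2D+l_1]b\,,\qquad c_2=c[D]b_2\,,\qquad b_2'=b_2[2D+l_2]b\,,$$
all of order $2$. Then for large $D$:
\begin{itemize}
\item[(a)] $\Gamma_D$ is fertile, with $b_2'$ in the role of $b_2$, and $c_2$ follows $c_1$;
\item[(b)] there are $f_D\in E$, tight on $\Gamma_D$, with $f_D\to f$;
\item[(c)] $E$ controls the essential jets of $\Gamma_D$, and is ample for the trellis obtained from $\Gamma_D$ by omitting $c_1$.
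\end{itemize}
\end{theorem}
\begin{proof}
Put $W_i=W_{c,b_i}$ and
$$y_i=\eps^2\lambda^{l_i}\xi_b\,,\qquad t_1=\eps\psi_1(y_1)\,,\qquad t_2=\eps\xi_2\,.$$
Part (a) holds because $\xi_{b_2'}\to\xi_2$, while $\xi_{c_1}=\psi_c(t_1)<\psi_c(t_2)=\xi_{c_2}$ and both tend to $\xi_c$.

The essential jets of $\Gamma_D$ are equivalent to those of the unchanged edges, together with the $1$-jet of $V_2$ at $y_2$ and the $1$-jets of the $W_i$ at $t_i$. In the latter, replace $V_1$ and $V_2$ by their first-order Taylor remainders at $0$ and $y_2$ respectively. Writing $m_i=\lambda^{l_i}\xi_bV_i''(0)/\rho_i$, we obtain
\begin{align*}
W_i(t_i)&=V_c(t_i)+O(\eps^4)\,,\\
W_1'(t_1)&=V_c'(t_1)+\eps m_1+O(\eps^2)\,,\\
W_2'(t_2)&=V_c'(t_2)-\eps m_2+O(\eps^2)\,.
\end{align*}
These four quantities are related by an invertible linear map to
$$W_1(t_1)\,,\qquad H=\frac{W_2(t_2)-W_1(t_1)}{t_2-t_1}\,,\qquad
\frac{H-W_1'(t_1)}{\eps}\,,\qquad\frac{W_2'(t_2)-H}{\eps}\,.$$
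Since $(t_2-t_1)/\eps\to\xi_2-\xi_1$, Taylor's theorem shows that the latter converge to
$$V_c(0)\,,\qquad V_c'(0)\,,\qquad \tfrac12V_c''(0)(\xi_2-\xi_1)-m_i\quad(i=1,2)\,.$$
The limiting system is surjective because $E$ is ample, and it vanishes at $f$ by \eqref{resonance}. By (L), $E$ controls the essential jets of $\Gamma_D$, and they vanish for some $f_D\to f$.

For $f_D$ we have $V_c(t_i)=O(\eps^4)$, and $V_c''\ge\gamma$ on $[0,r]$. Since $b_2$ follows $b_1$, every window at $Q$ other than $I(D,b_1)$ and $I(D,b_2)$ is at distance at least $\gamma\eps$ from $[t_1,t_2]$. Hence $V_c\ge\gamma\eps^2$ at all points of $[0,r]$ in those windows. On $I(D,b_i)$ the strictly convex function $W_i$ is non-negative and vanishes only at $t_i$. Similarly $V_2$ is non-negative and vanishes only at $y_2$, and the cost of each unchanged edge is non-negative and vanishes only at $0$.

In \eqref{cost}, group together the two terms of each occurrence of $c[D]b_1$ or $c[D]b_2$. All groups and remaining terms are non-negative. In a cheap itinerary each $c$ begins a copy of $c_1$ or $c_2$, each $b_2$ not in a copy of $c_2$ begins a copy of $b_2'$, and all stays not inside these copies are long. This proves (b).

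For the last assertion, the $3$-jet of $V_{b_2'}$ at $0$ is equivalent, given that of $V_b$, to the $3$-jet of $V_2$ at $y_2$. The $2$-jet of $V_{c_2}$ at $0$ is equivalent to that of $W_2$ at $t_2$. In $W_2$, replace $V_2$ by its third-order remainder at $y_2$. The error \eqref{remainder} is $O(\eps^{8-3j})$, which tends to zero for $j\le2$. So these two jets converge to the $3$-jet of $V_2$ and the $2$-jet of $V_c$ at $0$, and ampleness follows.
\end{proof}

\begin{cor}\label{spare}
Let a trigonometric polynomial $f$ be tight on a fertile trellis $\Gamma$, and let $R,R'$ be nodes. Then a trigonometric polynomial arbitrarily close to $f$ is tight on a fertile trellis with the same nodes, whose graph is that of $\Gamma$ with one extra edge from $R$ to $R'$. This trellis can be made to pass arbitrarily close to every point of $\Gamma$.
\end{cor}
\begin{proof}
Choose an ample $E$ containing $f$, and an edge $c\notin\{b,b_1,b_2\}$ from $R$ to $Q$. Split it, using Proposition \ref{resonate} and Theorem \ref{split}. If $R'\ne Q$, slide $c_1$ along an edge from $Q$ to $R'$. In each step, every old edge is approximated by a new one as $D\to\infty$.
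\end{proof}

\section{Creating nodes}\label{nodes}

We now close up a cycle of edges into a new node, and attach other edges to it.

\begin{notation}\label{graftdata}
Let $g_1,\dots,g_m$ be distinct edges of order $2$ in a trellis $\Gamma$, forming a closed path which starts and ends at a node $R$. Their indices are read modulo $m$. Let $\B$ be a set of edges leaving $R$, and $\Cc$ a set of edges entering $R$, neither containing any $g_k$. Suppose that the members of $\B$ come immediately after $g_1$ in the cyclic order. Thus, for suitable departure times and some $\xi^*$ which is not an exit, the exits in $(\xi_{g_1},\xi^*)$ are precisely the $\xi_a$ with $a\in\B$.

Put $D'=\lfloor\sqrt D\rfloor$, $\eps=\lambda_R^D$ and $\delta=\lambda_R^{D'}$. Let $D_k$ be the least integer with $\lambda_{t(g_k)}^{D_k}\le\eps$, so that $D_m=D$. Let $P$ be the periodic orbit with itinerary
$$G=g_1[D_1]\cdots g_m[D_m]\,.$$
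Form $\Gamma_D$ by removing the edges $g_k$, adding the node $P$, prefixing $\cdots GGG$ to each edge in $\B$, and appending $[D']GGG\cdots$ to each edge in $\Cc$. So the edges in $\B$ now start at $P$, and those in $\Cc$ end there. All orders are retained.
\end{notation}

\begin{prop}\label{graft}
Let $f\in E$ be tight on $\Gamma$, and let $E$ control the essential jets. For large $D$, and a suitable height of $P$, there are $f_D\in E$, tight on $\Gamma_D$, with $f_D\to f$.
\end{prop}
\begin{proof}
Put $\omega_k=\lambda_{t(g_k)}^{D_k}\psi_{g_{k+1}}$, and let $p_k=\omega_k(p_{k+1})$ be the points of the itinerary $G$. The windows $I(D,a)$, $a\in\B$, lie to the right of $p_m$. So the new edges leave $P$ on the right, and $\Gamma_D$ is a trellis. For any function in $E^0$ define
$$U_k(x)=\sum_{n\ge0}\Bigl(V_{g_{k-n}}(\omega_{k-n}\circ\dots\circ\omega_{k-1}(x))-V_{g_{k-n}}(p_{k-n})\Bigr)\,,$$
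where the composition is the identity when $n=0$. Then $U_k(p_k)=0$, and each derivative of $U_k$ is bounded on $[0,r]$ independently of $D$.

Our first equations are
\begin{equation}\label{cycle}
V_{g_k}(p_k)=V_{g_k}'(p_k)=0\quad(1\le k<m)\,,\qquad V_{g_m}(p_m)=V_{g_m}(\eps\xi^*)=0\,.
\end{equation}
They imply that $P$ has cost zero, and that
\begin{equation}\label{U}
U_k=V_{g_k}+U_{k-1}\circ\omega_{k-1}\,.
\end{equation}
Consider a function close to $f$ which satisfies \eqref{cycle}. By (R1) and (R2) there is a constant $\gamma_0>0$, independent of the small number $r$, such that with $\eta=\gamma_0\eps^2$:
\begin{itemize}
\item[(i)] $V_{g_m}\le-2\eta$ on $I(D,a)$ for $a\in\B$;
\item[(ii)] apart from these cases, $V_{g_k}\ge2\eta$ at all points of $[0,r]$ in windows at $t(g_k)$ other than $I(D_k,g_{k+1})$.
\end{itemize}
Each $V_{g_k}'$ vanishes within $O(\eps)$ of $0$. Hence $U_k'=O(\eps)$ on $I(D_k,g_{k+1})$, an interval of length $O(\eps r)$ containing $p_k$. Therefore $U_k\circ\omega_k=O(r\eps^2)$, with a constant independent of $r$. We fix $r$ so small that, by \eqref{U},
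\begin{equation}\label{close}
|U_k-V_{g_k}|\le\eta/2\quad\text{on }[0,r]\,.
\end{equation}

For each edge $a$ other than the $g_k$, define
$$\tilde V_a(x)=V_a(x)+\mathbf 1_{\B}(a)\bigl(U_m(\eps\psi_ax)-\eta\bigr)-\mathbf 1_{\Cc}(a)\bigl(U_m(\eps x/\delta)-\eta\bigr)\,.$$
Put $y_a=\delta\psi_{g_1}(p_1)$ if $a\in\Cc$, and $y_a=0$ otherwise. Our remaining equations say that the $(k_a-1)$-jet of $\tilde V_a$ at $y_a$ vanishes. Since $\eps/\delta\to0$, we have $\tilde V_a-V_a\to0$ with all derivatives. After taking a divided difference in the last pair of \eqref{cycle}, the whole system therefore converges to the essential jets of $\Gamma$. By (L) it has solutions $f_D\to f$, and for these
\begin{equation}\label{tilde}
\tilde V_a(x)\ge\gamma(x-y_a)^{k_a}\quad\text{on }[0,r]\,.
\end{equation}

By \eqref{U}, the functions $u+U_k-\eta$ near the points $p_k$ flatten $f_D$ along $P$. Give $P$ the corresponding height. By \eqref{concat} and \eqref{U}, the cost of the edge of $\Gamma_D$ coming from $a$ is then $\tilde V_a$, up to a change of coordinate taking $0$ to $y_a$. So it has a zero of the required order and sign.

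It remains to apply Lemma \ref{criterion}. In an itinerary of $\Gamma$, call the passage from $a_i$ to $a_{i+1}$ \emph{marked} in the following three cases, and give it the weight $w_i$ shown:
$$
\begin{array}{lll}
g_k[D_k]g_{k+1}\,, & & w_i=U_k(x_i)-\eta\,;\\[2pt]
g_m[D]a\,, & a\in\B\,, & w_i=U_m(x_i)-\eta\,;\\[2pt]
a[D']g_1\,, & a\in\Cc\,, & w_i=U_m(\eps x_i/\delta)-\eta\,.
\end{array}
$$
Unmarked passages have weight zero. The cost of the itinerary is $\sum_iA_i$, where
$$A_i=w_{i-1}+V_{a_i}(x_i)-w_i\,.$$

Suppose first that $a_i=g_k$. If the passage before it is marked, then \eqref{U} gives $w_{i-1}=U_k(x_i)-V_{g_k}(x_i)-\eta$. Hence
$$
A_i=\begin{cases}
0&\text{if both adjacent passages are marked,}\\
U_k(x_i)-\eta&\text{if only the one before is marked,}\\
V_{g_k}(x_i)-U_k(x_i)+\eta&\text{if only the one after is marked,}\\
V_{g_k}(x_i)&\text{if neither is marked.}
\end{cases}
$$
In the last three cases $A_i\ge\eta/2$, by (ii) and \eqref{close}.

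Now let $a_i=a$ be any other edge. Then $A_i=\tilde V_a(x_i)\ge0$, subject to two possible corrections. If $a\in\B$ and the passage before it is unmarked, we must add $\eta-U_m(\eps\psi_ax_i)$, which is at least $\eta$ by (i) and \eqref{close}. If $a\in\Cc$ and the passage after it is unmarked, we must add $U_m(\eps x_i/\delta)-\eta$. This is at least $-O(\eps^2)$, by \eqref{close} and because $V_{g_m}$ is negative only between $p_m$ and $\eps\xi^*$. But in this case $x_i$ lies in a window other than $I(D',g_1)$, so $\tilde V_a(x_i)\ge\gamma\delta^4$ by (R1) and \eqref{tilde}, and $\delta^4/\eps^2\to\infty$. So $A_i\ge\eta$ whenever a correction occurs.

Thus all itineraries have non-negative cost. In a cheap itinerary which is not a repetition of $G$, the $g_k$ occur only in runs along $P$, each entered from $\Cc$ and left through $\B$ by marked passages. Every edge in $\B$ is preceded by such a run, and every edge in $\Cc$ is followed by one. By \eqref{tilde}, the point $x_i$ after each edge $a$ outside the cycle is close to $y_a$, which forces a long stay at the next node of $\Gamma_D$. Hence $f_D$ is tight on $\Gamma_D$.
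\end{proof}

We need two applications. The first adds a node, and the second replaces one.

\begin{prop}\label{add}
Let a trigonometric polynomial $f$ be tight on a fertile trellis $\Gamma$, and let $\nu$ be a convex combination of the measures on its nodes. Then a trigonometric polynomial arbitrarily close to $f$ is tight on a fertile trellis whose nodes are those of $\Gamma$ and one more node $P$. We can make $\mu_P$ arbitrarily close to $\nu$, and make the new trellis pass arbitrarily close to every point of $\Gamma$.
\end{prop}
\begin{proof}
Let $\chi_R=-|R|^{-1}\log\lambda_R$. Choose integers $N_R\ge2$ such that the combination of the $\mu_R$ with weights proportional to $N_R/\chi_R$ is close to $\nu$. By Corollary \ref{spare}, add a loop $a$ at $Q$, and a closed path $g_1,\dots,g_m$ of further new edges, where $g_1$ is a loop at $Q$ and exactly $N_R$ of the $g_k$ end at $R$. Finally split $g_1$ into two loops, which we call $g_1$ and $e$, with $e$ following $g_1$.

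Apply Proposition \ref{graft} with $\B=\{e\}$ and $\Cc=\{a\}$. These become edges from $P$ to $Q$ and from $Q$ to $P$, so the new trellis is fertile. Each stay of $P$ at $R$ lasts for time $\chi_R^{-1}\log(1/\eps)+O(1)$. So $\mu_P$ converges to the chosen combination as $D\to\infty$. The last assertion holds because $P$ accumulates on all the $g_k$.
\end{proof}

\begin{prop}\label{renew}
Let a trigonometric polynomial $f$ be tight on a fertile trellis $\Gamma$, let $R$ be a node, and let $n\ge1$. Then a trigonometric polynomial arbitrarily close to $f$ is tight on a fertile trellis $\Gamma'$ with the same graph and the same nodes, except that $R$ is replaced by a node $P$ which alternates $n$ times. We can make $\mu_P$ arbitrarily close to $\mu_R$, and make $P$ pass arbitrarily close to every point of $\Gamma$.

If $\Gamma$ is a bouquet, and $E$ contains $f$ and is ample for $\Gamma$, then the new polynomial can be found in $E$, with $E$ ample for $\Gamma'$.
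\end{prop}
\begin{proof}
Add a loop $g$ at $R$, by Corollary \ref{spare}, and let $\Gamma_0$ be the rest of the resulting trellis. Choose a closed path in $\Gamma_0$, starting at $R$, which uses every edge and uses $b$ at least $n+1$ times. Slide $g$ along its edges in turn, with rapidly increasing stays. The resulting loop, still called $g$, passes as close as we wish to every point of $\Gamma$.

The projection of $g$ alternates $n$ times. To see this, let $q$ be the point at which $b$ first lands in $Q$. Let $\sigma_0$ and $\sigma_1$ be the inverse branches of $T$ near $q$ along $b$ and along $Q$ respectively; they are distinct. An occurrence of $b[d]$ in $g$ gives a point $v$ to the right of $q$, and the point $v'=T^{|Q|}v>v$, such that $\sigma_0(v)$ and $\sigma_1(v')$ lie on $g$. Both $v$ and $v'$ are at distance comparable to $\lambda_Q^d$ from $q$. So $n$ widely separated values of $d$ give $2n$ points at which the two branches alternate.

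Apply Proposition \ref{graft} with $m=1$ and $g_1=g$, taking for $\B$ all other edges leaving $R$, and for $\Cc$ all other edges entering $R$. As $D\to\infty$, the orbit $P$ accumulates on $g$ and $\mu_P\to\mu_R$. So $P$ has the required properties, by Lemma \ref{alternate}. The new edges leave $P$ through the points $\eps\psi_a(y_a)$, whose distances from $p_1$ are all comparable to $\eps$. The return branch $\omega_1$ contracts by a factor $O(\eps)$, so these points lie in one fundamental domain. Hence the cyclic order of the edges is preserved.

The node $R$ now meets no edge, and removing it leaves a fertile trellis $\Gamma'$. By Lemma \ref{control} there is a trigonometric polynomial $h^*$, with positive cost on $R$, whose addition changes neither the costs of the other nodes nor the essential jets. By the second part of Lemma \ref{criterion}, used as in Corollary \ref{open}, $f_D+th^*$ is tight on $\Gamma'$ for small $t>0$.

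Suppose finally that $\Gamma$ is a bouquet, so $R=Q$. Take for $g$ the edge $c_1$ of Theorem \ref{split}. By part (c) of that theorem and Lemma \ref{slide}, every step up to the construction of $f_D$ takes place in $E$. Moreover $E$ is ample for $\Gamma_0$, and controls the essential jets of $\Gamma_0\cup g$. We must show that $E$ is ample for $\Gamma'$ and contains a suitable $h^*$.

For any $h\in E^0$, with edge costs $V_a$ on $\Gamma_0\cup g$, the function
$$h^*=h-V_g(p_1)/|P|\in E$$
has cost zero on $P$. The loop of $\Gamma'$ coming from $a$ is obtained from the orbit $P$ by inserting the word $a[D']$, which takes $n_a+D'|Q|$ steps. So, in the coordinate used for $\tilde V_a$, its cost for $h^*$ is
$$V_a(x)+U_1(\eps\psi_ax)-U_1(\eps x/\delta)-\frac{n_a+D'|Q|}{|P|}\,V_g(p_1)\,.$$
Since $|P|=n_g+D|Q|$ and $D'/D\to0$, this converges to $V_a$ with all derivatives. As $y_a\to0$, it follows that $E$ is ample for $\Gamma'$ when $D$ is large. Likewise $V_g(p_1)$ and the essential jets of $h^*$ on $\Gamma'$ converge to $V_g(0)$ and the essential jets of $h$ on $\Gamma_0$, which are jointly onto. So we can choose $h$ with $V_g(p_1)=-1$ such that the essential jets of $h^*$ vanish. Then $h^*=h+1/|P|$ has positive cost on $Q$, as required.
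\end{proof}

\section{Maximizing measures of analytic functions}\label{limits}

A function $\T\to\R$ is called \emph{entire} if it extends holomorphically to $\mathbb C/\Z$. We need the following theorem of Lazar \& Lindenstrauss \cite[Thm.~5.2 and its Corollary]{ll}. It is a standard tool for realizing simplices of invariant measures (see e.g.~\cite{crl}).

\begin{lemma}\label{lazar}
Every non-empty metrizable Choquet simplex is affinely homeomorphic to an inverse limit of finite-dimensional simplices $\Delta_n$, where $\Delta_1$ is a point, and each map $\pi_n:\Delta_{n+1}\to\Delta_n$ is either the identity or an affine retraction onto a face with one vertex fewer.
\end{lemma}

\begin{theorem}\label{choquet}
Let $T:\T\to\T$ be $C^\infty$ with $T'>1$, and let $K$ be a non-empty metrizable Choquet simplex. There is an entire function whose set of maximizing measures is affinely homeomorphic to $K$. These measures are precisely the invariant measures on a minimal Cantor set $X$, and none of them is carried by a flower.
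\end{theorem}
\begin{proof}
Write $K$ as in Lemma \ref{lazar}, and metrize the weak$^*$ topology on $\m$ by a norm. We construct trigonometric polynomials $f_n$, tight on fertile trellises $\Gamma_n$ whose nodes correspond to the vertices of $\Delta_n$. Let $\Phi_n:K\to\m$ be the projection to $\Delta_n$, followed by the affine injection sending each vertex to the measure on its node. Then $\Phi_n(K)$ is the set of $f_n$-minimizing measures.

Lemma \ref{seed} provides $f_1$ and $\Gamma_1$. Suppose $f_n$ and $\Gamma_n$ are given. If $\Delta_{n+1}$ has a new vertex, add a node by Proposition \ref{add}, taking for $\nu$ the measure corresponding to the image of that vertex under $\pi_n$. Then replace each node in turn by Proposition \ref{renew}. In this way we arrange that
\begin{equation}\label{dense}
\begin{gathered}
\text{each node of $\Gamma_{n+1}$ alternates $n$ times,}\\
\text{and passes within $1/n$ of every point of $\Gamma_n$.}
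\end{gathered}
\end{equation}
We can make $\Phi_{n+1}$ as uniformly close to $\Phi_n$ as we wish, and $f_{n+1}-f_n$ as small as we wish on the strip $|\mathrm{Im}\,z|\le n$.

Any orbit in a small enough neighbourhood of a trellis comes close to all points of some node. So by \eqref{dense} and Lemma \ref{alternate}, we can choose a closed neighbourhood $\Uu_{n+1}$ of $\Gamma_{n+1}$ such that each orbit contained in it passes within $2/n$ of every point of $\Gamma_n$, and projects to a set which alternates $n$ times. We also take each $\Uu_n$ within distance $1/n$ of $\Gamma_n$.

By making the successive steps small enough, we ensure that $f_n$ converges on every strip to an entire function $f$, and that $\Phi_n$ converges uniformly to a continuous affine map $\Phi$. The bound on the distance from $(f,\Phi)$ to $(f_n,\Phi_n)$ may be chosen after stage $n$ is complete. We choose it so that, for $n\ge2$:
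\begin{itemize}
\item[(a)] $\A(f)\subset\Uu_n$;
\item[(b)] every $f$-minimizing measure is within $1/n$ of $\Phi_n(K)$;
\item[(c)] $\Phi$ separates any two points of $K$ whose projections to some $\Delta_j$, $j\le n$, are at least $1/n$ apart.
\end{itemize}
Here (a) is possible by Lemma \ref{local}, and (b) by the upper semi-continuity of the set of minimizing measures. Condition (c) is possible because the pairs in question form a compact set, and are separated by $\Phi_n$.

By (c), $\Phi$ is injective. For $x\in K$ we have
$$\int f\,d\Phi(x)=\lim_{n\to\infty}\int f_n\,d\Phi_n(x)=\lim_{n\to\infty}\beta(f_n)=\beta(f)\,.$$
Together with (b), this shows that $\Phi(K)$ is exactly the set of $f$-minimizing measures.

By (a), each orbit in $\A(f)$ passes within $3/n$ of every point of $\A(f)$, for all $n\ge2$. So $\A(f)$ is minimal, and hence so is its projection $X\subset\T$. Also $X$ alternates $n$ times for every $n$. It therefore lies in no flower, by Lemma \ref{alternate}, and is infinite. An infinite minimal set for $T$ has no isolated points and contains no interval, so $X$ is a Cantor set. Every invariant measure on $X$ has support $X$. The function $-f$ has all the required properties.
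\end{proof}

\begin{theorem}\label{trig}
Let $T:\T\to\T$ be $C^\infty$ with $T'>1$. There is a trigonometric polynomial with a unique maximizing measure, whose support is a minimal Cantor set contained in no flower.
\end{theorem}
\begin{proof}
Take $f_1$ and the bouquet $\Gamma_1$ from Lemma \ref{seed}. By Lemma \ref{control}, choose $N$ such that $E_N$ contains $f_1$ and is ample for $\Gamma_1$. Follow the previous proof with $K$ a single point. Each stage is then one application of Proposition \ref{renew} to a bouquet. By the last part of that proposition and induction, we can keep $f_n$ in $E_N$, with $E_N$ ample for $\Gamma_n$. The limit $f$ therefore lies in $E_N$.
\end{proof}

\begin{cor}\label{petals}
There exists $N=N(T)$ such that, for every $p\ge1$ and every $N'\ge N$, some non-empty open subset of $E_{N'}$ consists of functions with a unique maximizing measure, which is periodic and is carried by no flower with at most $p$ petals.
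\end{cor}
\begin{proof}
In the proof of Theorem \ref{trig}, take $n$ so large that the node $P$ of $\Gamma_n$ alternates more than $2p$ times. Perturb $f_n$ within $E_N$ to a balanced function $h$ for which each $V_a(0)$ is small and positive, while the other entries of the essential jets remain zero. By (R2), the costs of all itineraries are bounded below by a positive number. So $\A(h)=P$, by Lemma \ref{criterion}. Applying Lemma \ref{local} to the trellis consisting of $P$ alone, we see that $P$ is the Aubry set of every function $C^1$-close to $h$. Now change signs and use Lemma \ref{alternate}.
\end{proof}

\begin{theorem}\label{periodic}
Let $T:\T\to\T$ be $C^\infty$ with $T'>1$. There is an entire function with infinitely many ergodic maximizing measures, all of which are periodic. In particular it is not cohomologous to a constant.
\end{theorem}
\begin{proof}
Starting from Lemma \ref{seed}, apply Proposition \ref{add} repeatedly with $\nu=\mu_Q$, and never replace a node. This gives distinct periodic orbits $P_1=Q,P_2,P_3,\dots$ with $\mu_{P_n}\to\mu_Q$. As in the proof of Theorem \ref{choquet}, arrange that $f_n$ converges to an entire function $f$, each of whose minimizing measures is within $1/n$ of the convex hull of $\mu_{P_1},\dots,\mu_{P_n}$, for every $n$. Each $\mu_{P_j}$ is minimizing for all $f_n$ with $n\ge j$, and hence for $f$. So the minimizing measures form the closed convex hull of the compact set $\{\mu_{P_j}:j\ge1\}$, and the ergodic ones are exactly the $\mu_{P_j}$. Again $-f$ is the required function.
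\end{proof}

\begin{remark}
\item[\, (a)]
Downarowicz \cite{downarowicz} showed that every metrizable Choquet simplex is the set of invariant measures of a minimal subshift. The content of Theorem \ref{choquet} is that a minimal set with this simplex can be singled out by an analytic function. One may for instance take $K=\m$, in which case there are uncountably many ergodic maximizing measures.
\item[\, (b)]
Let $C_X(n)$ be the number of words of length $n$ in the symbolic coding of $X$. Boshernitzan \cite{boshernitzan} proved that a minimal subshift with $\liminf C_X(n)/n<\infty$ has finitely many ergodic measures. So $C_X(n)/n\to\infty$ whenever $K$ is infinite-dimensional. Thus zero entropy, in the theorem of \cite{gs}, cannot be improved to linear complexity.
\end{remark}

\begin{question}
Our argument gives no value for $N(T)$, and does not decide Brown's conjecture in the low degrees which were tested numerically. For the doubling map, what is the least degree in which a maximizing measure can fail to be carried by a flower? The proofs of Theorem \ref{periodic}, and of Theorem \ref{choquet} for infinite-dimensional $K$, use polynomials of unbounded degree. Must a trigonometric polynomial which is not cohomologous to a constant have only finitely many ergodic maximizing measures?
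\end{question}

\begin{thebibliography}{99}

\bibitem{bernard} P. Bernard, On the Conley decomposition of Mather sets, \emph{Rev. Mat. Iberoam.} {\bf 26} (2010), 115--132.

\bibitem{bochi} J. Bochi, Ergodic optimization of Birkhoff averages and Lyapunov exponents, \emph{Proceedings of the International Congress of Mathematicians}, Rio de Janeiro, 2018.

\bibitem{boshernitzan} M. Boshernitzan, A unique ergodicity of minimal symbolic flows with linear block growth, \emph{J. Analyse Math.} {\bf 44} (1984/85), 77--96.

\bibitem{bousch} T. Bousch, Le poisson n'a pas d'ar\^etes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 36} (2000), 489--508.

\bibitem{walters} T. Bousch, La condition de Walters, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 34} (2001), 287--311.

\bibitem{bremont1} J. Br\'emont, Dynamics of injective quasi-contractions, \emph{Ergodic Theory Dynam. Systems} {\bf 26} (2006), 19--44.

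\bibitem{bremont2} J. Br\'emont, Finite flowers and maximizing measures for generic Lipschitz functions on the circle, \emph{Nonlinearity} {\bf 19} (2006), 813--828.

\bibitem{brown} M. Brown, Expanding maps on flowers, interval exchange transformations, and ergodic optimization, arXiv:2605.06962.

\bibitem{contreras} G. Contreras, Ground states are generically a periodic orbit, \emph{Invent. Math.} {\bf 205} (2016), 383--412.

\bibitem{clt} G. Contreras, A. O. Lopes \& Ph. Thieullen, Lyapunov minimizing measures for expanding maps of the circle, \emph{Ergodic Theory Dynam. Systems} {\bf 21} (2001), 1379--1409.

\bibitem{crl} M. I. Cortez \& J. Rivera-Letelier, Choquet simplices as spaces of invariant probability measures of post-critical sets, arXiv:0901.3835.

\bibitem{downarowicz} T. Downarowicz, The Choquet simplex of invariant measures for minimal flows, \emph{Israel J. Math.} {\bf 74} (1991), 241--256.

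\bibitem{gs} R. Gao \& W. Shen, Low complexity of optimizing measures over an expanding circle map, arXiv:2206.05467.

\bibitem{gsz} R. Gao, W. Shen \& R. Zhang, Typicality of periodic optimization over an expanding circle map, arXiv:2501.10949.

\bibitem{gst} S. V. Gonchenko, L. P. Shilnikov \& D. V. Turaev, On models with non-rough Poincar\'e homoclinic curves, \emph{Physica D} {\bf 62} (1993), 1--14.

\bibitem{hj} E. Harriss \& O. Jenkinson, Flattening functions on flowers, \emph{Ergodic Theory Dynam. Systems} {\bf 27} (2007), arXiv:0711.0802.

\bibitem{survey} O. Jenkinson, Ergodic optimization in dynamical systems, \emph{Ergodic Theory Dynam. Systems} {\bf 39} (2019), 2593--2618.

\bibitem{ll} A. J. Lazar \& J. Lindenstrauss, Banach spaces whose duals are $L_1$ spaces and their representing matrices, \emph{Acta Math.} {\bf 126} (1971), 165--193.

\bibitem{newhouse} S. E. Newhouse, Diffeomorphisms with infinitely many sinks, \emph{Topology} {\bf 13} (1974), 9--18.

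\bibitem{sternberg} S. Sternberg, Local $C^n$ transformations of the real line, \emph{Duke Math. J.} {\bf 24} (1957), 97--102.

\end{thebibliography}

\end{document}
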